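\documentclass[twoside,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ZZ}{\mathbb Z_{\geq0}}
\newcommand{\X}{\mathbb X}
\newcommand{\JJ}{\mathbb J}
\newcommand{\n}{{\vec n}}
\newcommand{\m}{{\vec m}}
\newcommand{\vc}{{\vec c}}
\newcommand{\ve}{{\vec e}}
\newcommand{\bJ}{\mathbf J}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\sL}{\mathsf L}
\newcommand{\dd}{\mathrm d}
\newcommand{\ic}{\mathrm i}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{definition}{Definition}
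\numberwithin{equation}{section}

\begin{document}

\title[Angelesco systems on general compact sets]{Angelesco systems on general compact sets: reflectionless right limits and almost periodic asymptotics of recurrence coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aptekarev, Denisov, and Yattselev proved that the nearest-neighbor recurrence coefficients of an Angelesco system of two analytic weights on intervals converge along every ray. We treat any number of measures with general compact supports, along all directions. With no assumption on the measures, we prove an analog of Remling's theorem on reflectionless right limits. For regular measures with almost everywhere positive densities, the coefficients approach an isospectral set that depends on the direction. If the contact sets of the vector equilibrium problem are homogeneous, this set is a torus of almost periodic arrays. Ray limits exist if and only if the contact sets are connected.
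\end{abstract}

\subjclass[2020]{42C05, 47B36}
\keywords{Multiple orthogonal polynomials, Angelesco systems, reflectionless Jacobi matrices, isospectral torus}

\maketitle
\tableofcontents

\section{Introduction}

Remling's theorem \cite{Re} says that every right limit of a half-line Jacobi matrix is reflectionless on the absolutely continuous spectrum. Combined with the theory of Sodin and Yuditskii \cite{SY}, it describes the recurrence coefficients of a measure with almost everywhere positive density on an interval, on several intervals, or on a homogeneous Cantor set. This paper develops the corresponding theory for multiple orthogonal polynomials (MOPs) of Angelesco systems, whose recurrence coefficients are the entries of the Jacobi matrices on trees studied in \cite{ADY1,ADY2,DY}.

We first fix the definitions and review what is known. For $\n\in\ZZ^d$ put $|\n|:=n_1+\cdots+n_d$, and let $\ve_1,\ldots,\ve_d$ be the coordinate vectors. We write $\{e_k\}$ for the standard basis of $\ell^2(\Z)$, $\conv$ for the convex hull, and $V^\omega(z):=-\int\log|z-t|\dd\omega(t)$. The density of the absolutely continuous part of $\mu$ is $\mu'$, and $\Sigma_{\rm ac}(\mu):=\{\mu'>0\}$.

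\subsection{Multiple orthogonal polynomials and recurrence relations}

Fix disjoint compact intervals $\Delta_1<\cdots<\Delta_d$ with union $\Delta$. An \emph{Angelesco system} is a vector $(\mu_1,\ldots,\mu_d)$ of finite positive measures with infinite supports $E_j:=\supp\mu_j\subseteq\Delta_j$. For each $\n$ there is a unique monic polynomial $P_\n$ of degree $|\n|$ such that
\[
\int P_\n(x)x^l\dd\mu_j(x)=0,\qquad 0\le l<n_j,\quad 1\le j\le d.
\]
It factors as $P_{\n,1}\cdots P_{\n,d}$, where the monic polynomial $P_{\n,j}$ has $n_j$ simple zeros in $\Delta_j$, see \cite{NS}. Thus $P_{\n,j}$ is the $n_j$-th monic orthogonal polynomial of the varying measure
\[
\dd\nu_{\n,j}:=W_{\n,j}\dd\mu_j,\qquad W_{\n,j}:=|P_\n/P_{\n,j}|.
\]
The nearest-neighbor recurrence relations \cite{VA1} read
\begin{equation}\label{rec}
zP_\n=P_{\n+\ve_i}+b_{\n,i}P_\n+\sum_{k=1}^da_{\n,k}P_{\n-\ve_k},\qquad
a_{\n,k}=\frac{\int P_\n x^{n_k}\dd\mu_k}{\int P_{\n-\ve_k}x^{n_k-1}\dd\mu_k},
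\end{equation}
with $a_{\n,k}:=0$ if $n_k=0$.

\subsection{Ray limits of the recurrence coefficients}

A \emph{direction} is a vector $\vc\in[0,1]^d$ with $c_1+\cdots+c_d=1$. It is \emph{marginal} if some $c_j$ vanishes. A \emph{ray sequence} $\mathcal N_\vc$ is a sequence of multi-indices with $|\n|\to\infty$ and $\n/|\n|\to\vc$. We say that \emph{the ray limits exist in the direction $\vc$} if all $a_{\n,i}$ and $b_{\n,i}$ converge along every $\mathcal N_\vc$.

\begin{theorem}[{\cite[Theorem 1.2]{ADY2}}]\label{thm:old}
Let $d=2$, and let each $\mu_j$ be absolutely continuous on $\Delta_j$ with a density that is holomorphic and non-vanishing near $\Delta_j$. Then the ray limits exist in every direction.
\end{theorem}

For such weights, non-marginal directions were treated for all $d$ in \cite{ADY1}, and uniform error bounds for $d=2$ are in \cite{Ya}. In \cite{ADY3}, strong asymptotics of $P_\n$ is proved in non-marginal directions under a uniform Szeg\H o condition on intervals. Theorem~\ref{thm:old} was used in \cite{ADY2} to find the essential spectrum of the operator on the tree. That spectral result was extended in \cite{DY}; our subject is the coefficients themselves. For Nikishin systems on intervals, an analog of Rakhmanov's theorem was proved in \cite{ALR}.

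\subsection{Reflectionless Jacobi matrices}

For a compact interval $I$, let $\JJ(I)$ be the set of self-adjoint operators
\[
Je_k=\alpha_{k-1}e_{k-1}+\beta_ke_k+\alpha_ke_{k+1},\qquad \alpha_k\ge0,
\]
on $\ell^2(\Z)$ with spectrum $\sigma(J)\subseteq I$. It is a compact metrizable space under entrywise (equivalently, strong) convergence. The shift $\sL J$ has entries $\alpha_{k+1},\beta_{k+1}$. Let $J_+$ and $J_-$ be the compressions of $J$ to $k\ge0$ and $k\le-1$, and put
\[
m_+(z):=\langle(J_+-z)^{-1}e_0,e_0\rangle,\qquad m_-(z):=\langle(J_--z)^{-1}e_{-1},e_{-1}\rangle.
\]
The matrix $J$ is \emph{reflectionless} on a Borel set if
\[
\alpha_{-1}^2m_+(x+\ic0)\overline{m_-(x+\ic0)}=1
\]
almost everywhere on that set. This property is shift invariant. For a compact set $K$, let $\mathcal R(K)$ be the set of $J$ that are reflectionless on $K$ and have $\sigma(J)\subseteq K$. If $K$ is an interval or a point, $\mathcal R(K)$ consists of one matrix, see \cite{Re,SY}.

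Let $\nu$ have infinite support in $I$ and orthonormal polynomials $p_k$. Define $J(\nu,n)\in\JJ(I)$ as follows. On the span of $\{e_k\}_{k\ge-n}$ it is the matrix of multiplication by $x$, with $e_k$ corresponding to $p_{n+k}$. On the span of the other $e_k$ it is multiplication by a constant $\xi\in I$.

\begin{definition}
Fix any constants $\xi_j\in\Delta_j$. The state of an Angelesco system at $\n$ is
\[
\bJ_\n:=\big(J(\nu_{\n,j},n_j)\big)_{j=1}^d\in\X:=\JJ(\Delta_1)\times\cdots\times\JJ(\Delta_d).
\]
A right limit is a limit of states $\bJ_\n$ along a sequence with $|\n|\to\infty$.
\end{definition}

\subsection{Results and structure of the paper}

The first result shows that right limits determine the asymptotics of the recurrence coefficients.

\begin{theorem}\label{thm:red}
There are continuous functions $A_i,B_i:\X\to\R$ and commuting homeomorphisms $S_1,\ldots,S_d$ of $\X$, depending only on $\Delta_1,\ldots,\Delta_d$, such that every Angelesco system satisfies
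\[
a_{\n,i}=A_i(\bJ_\n),\qquad b_{\n,i}=B_i(\bJ_\n),\qquad \bJ_{\n+\ve_i}=S_i\bJ_\n .
\]
\end{theorem}

The functions $A_i,B_i$ are given in \eqref{AB}. We write $S^\m:=S_1^{m_1}\cdots S_d^{m_d}$. The next theorem makes no assumption on the measures or on the direction.

\begin{theorem}\label{thm:refl}
Let $\bJ_\n\to(J_1,\ldots,J_d)$ along a sequence with $n_j\to\infty$. Let $Z_j$ be the set of points in each neighborhood of which the number of zeros of $P_{\n,j}$ tends to infinity. Then $\sigma(J_j)\subseteq E_j$, and $J_j$ is reflectionless on
\[
\Sigma_{\rm ac}(\mu_j)\cap\conv\big(Z_j\cup\sigma_{\rm ess}(J_j)\big).
\]
In particular, it is reflectionless on $\Sigma_{\rm ac}(\mu_j)\cap\sigma(J_j)$.
\end{theorem}

For $d=1$ this is Remling's theorem. For $d>1$ the convex hull is needed, because the other measures can push the zeros off a part of $E_j$.

To tie the right limits to the direction, we assume:
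\begin{itemize}
\item[(R)] each $E_j$ is regular for the Dirichlet problem, and each $\mu_j$ is regular in the sense of Stahl and Totik \cite{StT}.
\end{itemize}
A compact set $E$ of positive length is \emph{homogeneous} if $|E\cap(x-t,x+t)|\ge\epsilon t$ for some $\epsilon>0$, all $x\in E$, and all $t\in(0,1)$. Finite unions of non-degenerate intervals are examples. Homogeneous sets are regular and have absolutely continuous equilibrium measures, see \cite{SY}. Hence, by the Erd\H os--Tur\'an criterion \cite[Section 4.1]{StT}, (R) holds if each $E_j$ is homogeneous and $\mu_j'>0$ a.e.\ on $E_j$.

Given $\vc$, let $(\omega_{\vc,1},\ldots,\omega_{\vc,d})$ be the unique minimizer of
\[
\sum_{j,l}(1+\delta_{jl})\int V^{\omega_j}\dd\omega_l
\]
over positive measures $\omega_j$ on $E_j$ of mass $c_j$, see \cite{GR,NS}. Put
\[
U_{\vc,j}:=V^{\omega_{\vc,j}}+\sum_{l=1}^dV^{\omega_{\vc,l}},\qquad
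K_{\vc,j}:=\Big\{x\in E_j:\ U_{\vc,j}(x)=\min_{E_j}U_{\vc,j}\Big\}.
\]
We shall see that the \emph{contact set} $K_{\vc,j}$ is the intersection of $E_j$ with an interval. The \emph{isospectral set} of the direction $\vc$ is
\[
\cT_\vc:=\mathcal R(K_{\vc,1})\times\cdots\times\mathcal R(K_{\vc,d}).
\]

\begin{theorem}\label{thm:torus}
Assume {\rm(R)}. Let $\vc$ be any direction, and let $\mu_j'>0$ a.e.\ on $K_{\vc,j}$ for each $j$. Take $\xi_j\in K_{\vc,j}$. Then $\dist(\bJ_\n,\cT_\vc)\to0$ along every $\mathcal N_\vc$. Consequently, there are points $\bJ^\n\in\cT_\vc$ such that
\[
a_{\n+\m,i}=A_i(S^\m\bJ^\n)+o(1),\qquad b_{\n+\m,i}=B_i(S^\m\bJ^\n)+o(1)
\]
for each fixed $\m\in\Z^d$, whenever $\n+\m\in\ZZ^d$.
\end{theorem}

\begin{theorem}\label{thm:ap}
Let each $K_j\subseteq\Delta_j$ be a homogeneous set or a point, and let $g\le\infty$ be the total number of gaps of $K_1,\ldots,K_d$. Then $\cT:=\prod_j\mathcal R(K_j)$ is invariant under the maps $S_i$. There are a homeomorphism $\Psi:\cT\to(\R/\Z)^g$ and elements $\theta_1,\ldots,\theta_d\in(\R/\Z)^g$ such that
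\[
\Psi(S^\m\bJ)=\Psi(\bJ)+m_1\theta_1+\cdots+m_d\theta_d .
\]
Thus, for $\bJ\in\cT$, the arrays $A_i(S^\m\bJ)$ and $B_i(S^\m\bJ)$ are uniformly almost periodic in $\m\in\Z^d$, and quasi-periodic if $g<\infty$.
\end{theorem}

If the sets $E_j$ are finite unions of non-degenerate intervals, Theorem~\ref{thm:ap} applies to $\cT_\vc$ for almost every $\vc$, see the remark at the end of Section~\ref{sec:eq}. For contact sets outside its scope, Theorem~\ref{thm:torus} still holds, but we do not claim almost periodicity.

Finally, we determine exactly when the conclusion of Theorem~\ref{thm:old} holds in this class of measures.

\begin{theorem}\label{thm:iff}
Assume {\rm(R)}, and let $\mu_j'>0$ a.e.\ on $K_{\vc,j}$ for each $j$. The ray limits exist in the direction $\vc$ if and only if all the sets $K_{\vc,j}$ are connected. The limits then depend only on these sets. The ``only if'' part needs only {\rm(R)}.
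\end{theorem}

When $E_j=\Delta_j$, the contact sets are always connected, so Theorem~\ref{thm:old} is a special case. The limits are then the constants computed in \cite{ADY1,ADY2}, in the cases considered there.

Theorems~\ref{thm:red}--\ref{thm:iff} are proved, in this order, in Sections~\ref{sec:red}--\ref{sec:iff}. Several ingredients come from earlier work. The use of the measures $\nu_{\n,j}$ and of the equilibrium problem goes back to Gonchar and Rakhmanov \cite{GR}. Poss\'e's inequalities were applied to two Angelesco measures by Lubinsky and Van Assche \cite{LV}. The Cauchy--Schwarz step in Section~\ref{sec:refl} is in the spirit of the proof of Rakhmanov's theorem in \cite{MNT}. Section~\ref{sec:ap} rests on the scalar theory of \cite{SY} and uses a coupled Dirichlet problem of the kind found in \cite{Ap}.

\section{Expressions for the coefficients and proof of Theorem~\ref{thm:red}}\label{sec:red}

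\subsection{Change of weight}

The matrices $J(\nu,n)$ with $n$ arbitrarily large are dense in $\JJ(I)$. To see this, make all $\alpha_k$ positive by taking a convex combination with the element of $\mathcal R(I)$, compress to $k\ge-n$, and apply Favard's theorem. Hence identities between continuous functions of $J$ need only be checked for $J=J(\nu,n)$.

For $J\in\JJ(I)$ put $\alpha:=\alpha_{-1}$. Let $\sigma$ and $\rho$ be the spectral measures of $(J_-,e_{-1})$ and $(J,e_0)$, and let $\tau:=\alpha^2\sigma$. These measures are weak$^*$ continuous in $J$. Define
\[
\cC\phi(z):=\int\frac{\phi(t)\dd\tau(t)}{z-t},\qquad
\cD g(t):=\int\frac{g(x)-g(t)}{x-t}\dd\rho(x),
\]
and $G(J;z):=z-\beta_0-\cC1(z)$.

Let $J=J(\nu,n)$, and let $\hat p_k$ be the monic orthogonal polynomials of $\nu$. Then $\dd\rho=p_n^2\dd\nu$, the support of $\tau$ is the zero set of $p_n$, and
\[
\cC1=\alpha^2\hat p_{n-1}/\hat p_n=\alpha p_{n-1}/p_n,\qquad G=\hat p_{n+1}/\hat p_n.
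\]
Let $\Pi$ be the orthogonal projection in $L^2(\nu)$ onto the polynomials of degree less than $n$. For $g$ holomorphic near $I$,
\begin{equation}\label{proj}
\Pi(p_ng)=p_n\,\cC\cD g .
\end{equation}
Indeed, both sides have degree less than $n$. By the Christoffel--Darboux formula and orthogonality, both equal $\alpha p_{n-1}(t)\cD g(t)$ at each zero $t$ of $p_n$.

Next, let $J\in\JJ(I)$, let $h\in C(I)$ be real, and let $\mathsf P_k$ be the projection onto the span of $\{e_l\}_{l\le k}$. Let $\tilde e_k$ be the positive multiple of $(\mathsf P_ke^{h(J)}\mathsf P_k)^{-1}e_k$ with $\langle e^{h(J)}\tilde e_k,\tilde e_k\rangle=1$. This is the Gram--Schmidt process for the inner product $\langle e^{h(J)}\cdot,\cdot\rangle$. The compressions are strongly continuous in $(J,h)$ and bounded below by $e^{\min h}$, so $\tilde e_k$ is continuous in $(J,h)$. Let $T_hJ$ be the matrix with entries $\langle e^{h(J)}J\tilde e_k,\tilde e_l\rangle$ (a Toda-type flow, cf.\ \cite{OR}), and put
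\[
F(J,h;z):=1+\alpha\frac{\langle(z-J_-)^{-1}e_{-1},\mathsf P_{-1}\tilde e_0\rangle}{\langle e_0,\tilde e_0\rangle}.
\]
For $J=J(\nu,n)$ and $-n\le k<0$ we have $p_{n+k}(z)/p_n(z)=\alpha\langle(z-J_-)^{-1}e_{-1},e_k\rangle$. Therefore
\[
T_hJ(\nu,n)=J(e^h\nu,n),\qquad F(J(\nu,n),h;z)=\frac{\hat p_n(z;e^h\nu)}{\hat p_n(z;\nu)}.
\]
By density, $T_h$ maps $\JJ(I)$ into itself. By Hurwitz's theorem, $F(J,h)$ has no zeros in $\overline\C\setminus I$. It equals $1$ at infinity.

\begin{lemma}\label{lem:split}
Let $e^h$ be holomorphic near $I$. Write $e^hF(J,h)=f+g$ near $I$, where $g$ is holomorphic across $I$, and $f$ is holomorphic off $I$ and vanishes at infinity. Then $f=-\cC\cD g$.
\end{lemma}

\begin{proof}
Both sides are continuous in $J$, so let $J=J(\nu,n)$. Then $p_nf$ is entire, hence a polynomial of degree less than $n$. The function $p_n(f+g)$ is a multiple of $e^h\hat p_n(\cdot;e^h\nu)$, so $\Pi$ annihilates it. Now use \eqref{proj}.
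\end{proof}

\subsection{Proof of Theorem~\ref{thm:red}}

Given any pairs $(\nu_j,n_j)$, the system
\[
\mu_j:=\nu_j\Big/\prod_{l\ne j}|\hat p_{n_l}(\cdot;\nu_l)|
\]
has the state $(J(\nu_j,n_j))_j$ at $\n$. So states with all $n_j$ large are dense in $\X$.

For $\bJ\in\X$, we give the objects associated with $J_j$ the index $j$, and put $\tau:=\sum\tau_j$ and $\cC:=\sum\cC_j$. Define an operator $\cQ$ on $C(\Delta)$ by
\[
\cQ\phi(t):=-\cD_j\Big(\sum_{l\ne j}\cC_l\phi\Big)(t)
=\sum_{l\ne j}\iint\frac{\phi(s)\,\dd\tau_l(s)\,\dd\rho_j(x)}{(s-x)(s-t)},\qquad t\in\Delta_j.
\]
It preserves positivity, and $\cQ\phi$ is jointly continuous in $(\bJ,\phi)$.

Let $\bJ=\bJ_\n$ be a state. For any polynomial $Q$ we can write $Q/P_\n=q+\cC\psi$ with a polynomial $q$. By \eqref{proj},
\begin{equation}\label{lin}
\Pi_j\big(P_{\n,j}Q/P_\n\big)=P_{\n,j}\,\cC_j\big(\psi-\cQ\psi+\cD_jq\big).
\end{equation}
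Note also that $(P_{\n,j}Q/P_\n)\dd\nu_{\n,j}=\pm Q\dd\mu_j$.

\emph{Step 1: inverting $1-\cQ$.} Write
\begin{equation}\label{fplus}
P_{\n+\ve_i}/P_\n=z-b_{\n,i}-\cC\phi .
\end{equation}
For $Q=P_{\n+\ve_i}$, the left-hand side of \eqref{lin} vanishes for all $j$. Hence $\phi=1+\cQ\phi$ on $\supp\tau$, and we use this equation to extend $\phi$ to $\Delta$.

For real $s$, the polynomial $P_{\n+\ve_i}-sP_\n$ changes sign at least $n_j$ times on each $\Delta_j$, so all its zeros are real. Therefore \eqref{fplus} maps the upper half-plane $\C^+$ into itself. It follows that $\phi\ge0$ on $\supp\tau$, and then that $\phi\ge1$ on $\Delta$. In particular, we recover the known interlacing of the zeros of $P_\n$ and $P_{\n+\ve_i}$.

The ratio \eqref{fplus} is positive at $\max\Delta+1$ and negative at $\min\Delta-1$. Subtracting these two values gives $\int\phi\,\dd\tau\le(\diam\Delta+2)^2$. Thus $1\le\phi\le M$, where $M$ depends only on the intervals. Then $\cQ\phi=\phi-1\le(1-1/M)\phi$, and so
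\[
\|\cQ^r\|=\|\cQ^r1\|_\infty\le M(1-1/M)^r,\qquad r\ge0.
\]
By density this bound holds on all of $\X$. Hence $1-\cQ$ is invertible, and $(1-\cQ)^{-1}\psi=\sum_r\cQ^r\psi$ is jointly continuous in $(\bJ,\psi)$.

\emph{Step 2: the coefficients.} For $\bJ\in\X$ put $\phi:=(1-\cQ)^{-1}1$, $\psi_i:=(1-\cQ)^{-1}1_{\Delta_i}$, and
\begin{equation}\label{AB}
A_i(\bJ):=\int\psi_i\dd\tau,\qquad
B_i(\bJ):=\int\Big(x-\sum_{l\ne i}\cC_l\phi(x)\Big)\dd\rho_i(x).
\end{equation}
These functions are continuous. For a state, insert \eqref{fplus} into the relation $\int P_{\n+\ve_i}P_{\n,i}\dd\mu_i=0$. The term $\cC_i\phi$ drops out by orthogonality, and we get $b_{\n,i}=B_i(\bJ_\n)$.

If $n_i=0$, then $\tau_i=0$ and $A_i(\bJ_\n)=0$. If $n_i\ge1$, take $Q=a_{\n,i}P_{\n-\ve_i}$ in \eqref{lin}. The left-hand side vanishes for $j\ne i$. For $j=i$, the formula for $a_{\n,i}$ in \eqref{rec} shows that it equals $\alpha^2\hat p_{n_i-1}=P_{\n,i}\cC_i1$, where $\alpha$ belongs to $J_i$. Hence $\psi-\cQ\psi=1_{\Delta_i}$ on $\supp\tau$, that is,
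\[
a_{\n,i}P_{\n-\ve_i}/P_\n=\cC\psi_i .
\]
Comparing the two sides at infinity gives $a_{\n,i}=A_i(\bJ_\n)$.

\emph{Step 3: the maps $S_i$.} We have $\cQ1_{\Delta_i}=\alpha^2\kappa$, where $\kappa$ is given by the same integral with $\sigma_i$ in place of $\tau_i$. Thus $P_{\n-\ve_i}/P_\n$ is the Cauchy transform of the probability measure proportional to
\[
\sigma_i+\big((1-\cQ)^{-1}\kappa\big)\tau .
\]
The displayed measure is continuous in $\bJ$ and has mass at least one. Together with \eqref{fplus}, this shows that both ratios $P_{\n\pm\ve_i}/P_\n$ extend to continuous functions $f^\pm$ of $\bJ\in\X$, holomorphic in $\C\setminus\Delta$. They have no zeros there by Hurwitz's theorem.

The logarithmic derivative of $F_l^\pm:=P_{\n\pm\ve_i,l}/P_{\n,l}$ is the Cauchy integral of $(f^\pm)'/f^\pm$ over a contour around $\Delta_l$, and $F_l^\pm\sim z^{\pm\delta_{il}}$ at infinity. So these factors also extend continuously to $\X$, and have no zeros off $\Delta_l$. Define continuous maps
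\begin{equation}\label{S}
S_i^\pm\bJ:=\big(T_{h_j}\sL^{\pm\delta_{ij}}J_j\big)_{j=1}^d,\qquad
h_j:=\sum_{l\ne j}\log|F_l^\pm|\quad\text{on }\Delta_j .
\end{equation}
Since $\nu_{\n\pm\ve_i,j}=e^{h_j}\nu_{\n,j}$, we have $S_i^\pm\bJ_\n=\bJ_{\n\pm\ve_i}$. By density, the maps $S_i:=S_i^+$ commute and have the inverses $S_i^-$. \qed

\subsection{Two consequences}

With $h_l$ as in \eqref{S} for $S_i^+$, the identity
\begin{equation}\label{cocycle}
F_l^+=F\big(\sL^{\delta_{il}}J_l,h_l\big)\,G(J_l)^{\delta_{il}}
\end{equation}
holds for states, hence on $\X$. We shall also need a uniqueness statement.

\begin{lemma}\label{lem:rigid}
Let $\bJ\in\X$. If $h_j=\sum_{l\ne j}\log|F(J_l,h_l)|$ on $\Delta_j$ for all $j$, then all $h_j$ vanish.
\end{lemma}

\begin{proof}
Put $F_l:=F(J_l,h_l)$, which is positive on $\R\setminus\Delta_l$. Write $\prod F_l=1+\sum f_l$, where $f_l$ is holomorphic off $\Delta_l$ and vanishes at infinity. Near $\Delta_j$ this product equals $e^{h_j}F_j$. By Lemma~\ref{lem:split}, $f_j=\cC_j\psi$, where $\psi:=-\cD_j\sum_{l\ne j}f_l$ on $\Delta_j$. Hence $\psi=\cQ\psi$, so $\psi=0$ and $\prod F_l\equiv1$. Each $F_l$ is then holomorphic in $\overline\C$, and so equals $1$.
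\end{proof}

\section{Proof of Theorem~\ref{thm:refl}}\label{sec:refl}

Fix $j$ and write $\mu=\mu_j$, $W=W_{\n,j}$, $\nu=W\mu$. Fix $r\ge0$ and put $m:=n_j+r$. Let $x_1<\cdots<x_m$ be the zeros of $p_m=p_m(\cdot;\nu)$, let $\Lambda_k$ be the weights of the Gauss quadrature of $\nu$ at these nodes, and put $\lambda_k:=\Lambda_k/W(x_k)$. Let $\alpha$ be the entry $\alpha_{-1}$ of $J(\nu,m)$. For $\zeta\in\C^+$ define
\[
Y(x):=\frac{\pi}{\Im\zeta}\,W(x)\,\big|\alpha p_m(x)-\zeta p_{m-1}(x)\big|^2,\qquad x\in\Delta_j.
\]

\subsection{Auxiliary estimates}

The first lemma removes the varying weight from the Markov--Stieltjes inequalities, with no error term.

\begin{lemma}\label{lem:MS}
For $2\le a\le b\le m-1$,
\[
\int_{x_a}^{x_b}\frac{\dd x}{Y(x)}\le\sum_{k=a}^b\lambda_k\le\mu\big((x_{a-1},x_{b+1})\big).
\]
\end{lemma}

\begin{proof}
The measure
\[
\dd\tilde\nu:=\frac{\Im\zeta}{\pi}\,\frac{\dd x}{|\alpha p_m-\zeta p_{m-1}|^2}
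\]
on $\R$ has the same moments as $\nu$ up to order $2m-2$. This is Carmona's averaging formula \cite{Ca}. Indeed, for real $s$, the zeros of $\alpha p_m-sp_{m-1}$ with the weights $1/\sum_{l<m}p_l^2$ form a quadrature exact in degree $2m-2$. Average it in $s$ against the Poisson kernel at $\zeta$, and substitute $s=\alpha p_m/p_{m-1}$, whose derivative is $\sum_{l<m}p_l^2/p_{m-1}^2$.

We use Poss\'e's lemma \cite[Section I.5]{Fr}. If $f$ and all its derivatives are positive on $\R$, then for each $k$ there are polynomials $q_\pm$ of degree at most $2m-2$ such that
\[
q_-\le f\,1_{(-\infty,x_k)},\qquad q_+\ge f\,1_{(-\infty,x_k]}\qquad\text{on }\R,
\]
with equality at every node. Take $f(t)=e^{st}$ with $s>0$, integrate, and subtract the resulting inequalities for two values of $k$. This gives
\begin{equation}\label{posse}
\int_{[x_a,x_b]}e^{st}\dd\tilde\nu(t)\le\sum_{k=a}^b\Lambda_ke^{sx_k}\le\int_{(x_{a-1},x_{b+1})}e^{st}\dd\nu(t).
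\end{equation}
By reflection and continuity, \eqref{posse} holds for all real $s$.

For real $y\notin\Delta_j$, the function $1/|t-y|=\int_0^\infty e^{-s|t-y|}\dd s$ is a positive mixture of exponentials on $\Delta_j$. The same is true of products of such functions. Hence $1/W(t)=\int_\R e^{st}\dd\varpi(s)$ on $\Delta_j$ for a positive measure $\varpi$. It remains to integrate \eqref{posse} against $\varpi$.
\end{proof}

\begin{lemma}\label{lem:dense}
Suppose that, along a sequence with $|\n|\to\infty$,
\begin{equation}\label{two}
x_2\le u<v\le x_{m-1}
\end{equation}
for fixed $u,v$. Then each open interval $O\subseteq(u,v)$ with $\mu(O)>0$ contains a zero of $p_m$ for all large $|\n|$.
\end{lemma}

\begin{proof}
Choose a compact set $O'\subset O$ with $\mu(O')>0$, and let $\epsilon:=\dist(O',\partial O)$. Suppose that $O\subseteq(x_k,x_{k+1})$. Then $2\le k\le m-2$, so $\lambda_k,\lambda_{k+1}\le\mu(\R)$ by Lemma~\ref{lem:MS}. Put
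\[
D(t):=W(t)\prod_{l\ne k,k+1}(t-x_l)^2 .
\]
Gauss quadrature gives
\[
\int D(t)(t-x_{k+1})^2\dd\mu(t)=\lambda_kD(x_k)(x_{k+1}-x_k)^2,
\]
and the same with $k$ and $k+1$ exchanged. With $R:=\diam\Delta$, it follows that
\[
\epsilon^2\mu(O')\min_{O'}D\le R^2\mu(\R)\min\{D(x_k),D(x_{k+1})\}.
\]
On $\Delta_j$, the function $D$ is a polynomial of degree at least $|\n|-4$. All its zeros lie in $\Delta$, and none lies in $[x_k,x_{k+1}]$. Thus $(\log D)''\le-(|\n|-4)/R^2$ on this interval, and
\[
\min_{O'}D\ge e^{(|\n|-4)\epsilon^2/(2R^2)}\min\{D(x_k),D(x_{k+1})\}.
\]
The last two inequalities bound $|\n|$.
\end{proof}

\subsection{The reflectionless property}

\begin{proposition}\label{prop:refl}
If $J(\nu,m)\to J$ along a sequence with $|\n|\to\infty$ that satisfies \eqref{two}, then $J$ is reflectionless on $\Sigma_{\rm ac}(\mu)\cap(u,v)$.
\end{proposition}

\begin{proof}
In this proof $\alpha$, outside the definition of $Y$, denotes the entry $\alpha_{-1}$ of $J$. Let $\rho_\zeta$ be the spectral measure of $J$ for the vector $\alpha e_0-\zeta e_{-1}$. Strong convergence gives $Y\dd\mu\to(\pi/\Im\zeta)\dd\rho_\zeta$ in the weak$^*$ sense.

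Almost every $x\in\Sigma_{\rm ac}(\mu)\cap(u,v)$ is a Lebesgue point of $\sqrt{\mu'}$ at which $\mu$ and $\rho_\zeta$ have finite derivatives $\mu'(x)>0$ and $\rho_\zeta'(x)$. Fix such an $x$ and $\eta>0$, and put $I_t:=[x-t,x+t]$. For small $t$, both components of $I_{(1+\eta)t}\setminus I_t$ carry absolutely continuous mass. By Lemma~\ref{lem:dense}, each of them contains two zeros of $p_m$ for large $|\n|$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:MS} then give
\[
\Big(\int_{I_t}\sqrt{\mu'(y)}\,\dd y\Big)^2\le\int_{I_t}\frac{\dd y}{Y(y)}\int_{I_t}Y\dd\mu
\le\mu\big(I_{(1+\eta)t}\big)\int_{I_t}Y\dd\mu .
\]
Let $|\n|\to\infty$, divide by $4t^2$, and let $t\to0$ and then $\eta\to0$. We get
\[
\pi\rho_\zeta'(x)\ge\Im\zeta .
\]

Let $M(z)$ be the matrix with entries $\langle(J-z)^{-1}e_k,e_l\rangle$, $k,l\in\{-1,0\}$, and put $N:=\Im M(x+\ic0)\ge0$. Using a countable dense set of $\zeta$, we conclude that for almost every $x$ as above
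\[
\alpha^2N_{0,0}-2\alpha\,\Re\zeta\,N_{0,-1}+|\zeta|^2N_{-1,-1}\ge\Im\zeta\qquad\text{for all }\zeta\in\C^+ .
\]
The infimum over $\zeta$ of the left-hand side divided by $\Im\zeta$ is $2\alpha\sqrt{\det N}$. Hence $4\alpha^2\det N\ge1$. On the other hand,
\[
M^{-1}=\begin{pmatrix}1/m_-&\alpha\\ \alpha&1/m_+\end{pmatrix},
\]
so that, almost everywhere,
\[
4\alpha^2\det N=\frac{4\alpha^2\,\Im m_+\,\Im m_-}{|1-\alpha^2m_+m_-|^2}
=1-\frac{|1-\alpha^2m_+\overline{m_-}|^2}{|1-\alpha^2m_+m_-|^2}.
\]
Therefore $\alpha^2m_+\overline{m_-}=1$ at $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refl}]
The spectral measure of $(J_j,e_k)$ is the weak$^*$ limit of $p_{n_j+k}^2\dd\nu$. Hence $\sigma(J_j)\subseteq E_j$.

Let $u<v$ be interior points of $\conv(Z_j\cup\sigma_{\rm ess}(J_j))$. If $Z_j$ meets $(-\infty,u)$, then by interlacing $x_2\le u$ for every $r$ and all large $|\n|$. If $\sigma_{\rm ess}(J_j)$ meets $(-\infty,u)$, then $J_j-u$ is negative definite on a two-dimensional space of finitely supported vectors. So is $J(\nu,n_j)-u$ for large $|\n|$, and the min-max principle gives $x_2\le u$ once $r$ is large. The point $v$ is treated in the same way. Thus \eqref{two} holds for some fixed $r$. By Proposition~\ref{prop:refl}, $\sL^rJ_j$, and hence $J_j$, is reflectionless on $\Sigma_{\rm ac}(\mu)\cap(u,v)$. The last claim of the theorem follows because $\sigma(J_j)\setminus\sigma_{\rm ess}(J_j)$ is countable.
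\end{proof}

\section{On the contact sets and proof of Theorem~\ref{thm:torus}}\label{sec:eq}

We assume (R) throughout this section. Part (a) of the next proposition is classical for intervals and non-marginal directions \cite{GR}. We include its proof because the same argument gives (b).

\begin{proposition}\label{prop:eq}
Let $\vc$ be any direction, and take $\xi_j\in K_{\vc,j}$.
\begin{itemize}
\item[(a)] Along any $\mathcal N_\vc$, the zero counting measure of $P_{\n,j}$, divided by $|\n|$, converges weak$^*$ to $\omega_{\vc,j}$.
\item[(b)] Every right limit along $\mathcal N_\vc$ satisfies $\sigma(J_j)\subseteq K_{\vc,j}$.
\item[(c)] The set $K_{\vc,j}$ consists of $\supp\omega_{\vc,j}$ and at most two more points. Each of these two sets is the intersection of $E_j$ with its convex hull.
\end{itemize}
\end{proposition}

\begin{proof}
Pass to a subsequence along which the states converge, the normalized counting measures converge to some $\omega_l$, and each $n_l$ is constant or tends to infinity. A gap of $E_l$ contains at most one zero, so $\supp\omega_l\subseteq E_l$. Put $U:=V^{\omega_j}+\sum_lV^{\omega_l}$.

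Fix $k$ with $m:=n_j+k\ge0$, and let $\Theta$ be the polynomial equal to $p_m^2W_{\n,j}$ on $\Delta_j$, where $p_m=p_m(\cdot;\nu_{\n,j})$. Then $\int\Theta\,\dd\mu_j=1$. By interlacing, the zero counting measure of $\Theta$ divided by $|\n|$ tends to $\omega_j+\sum_l\omega_l$. We may assume that $|\n|^{-1}$ times the logarithm of the modulus of its leading coefficient tends to some $\ell\in(-\infty,\infty]$.

Condition (R) gives $\|q\|_{C(E_j)}\le e^{o(\deg q)}\|q\|_{L^2(\mu_j)}$ for polynomials $q$, see \cite[Theorem 3.2.3]{StT}. The same then holds with $L^1(\mu_j)$, so $\Theta\le e^{o(|\n|)}$ on $E_j$. The Bernstein--Walsh inequality yields $\ell-U(z)\le2g_{E_j}(z)$ for $z\in\C^+$, where $g_{E_j}$ is Green's function with pole at infinity. Letting $z$ approach $E_j$ vertically, we get $\ell<\infty$ and
\begin{equation}\label{lower}
U\ge\ell\quad\text{on }E_j .
\end{equation}

Let $y$ lie in the support of the spectral measure of $(J_j,e_k)$, which is the limit of $\Theta\,\dd\mu_j$. The maximum of $\Theta$ over any neighborhood of $y$ is bounded away from zero. The principle of descent \cite[Theorem I.6.8]{SaT} and lower semicontinuity give $U(y)\le\ell$. By \eqref{lower}, $U(y)=\ell=\min_{E_j}U$.

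Now let $y\in\supp\omega_j$. Any neighborhood of $y$ eventually contains two consecutive zeros $x'<x''$ of $p_m$. Put $s(t):=(t-x')(t-x'')$. Orthogonality gives $\int(\Theta/s)\dd\mu_j=0$, whence
\[
2\int_{x'}^{x''}|\Theta/s|\,\dd\mu_j=\int|\Theta/s|\,\dd\mu_j\ge|\Delta_j|^{-2}.
\]
The principle of descent, applied to $\Theta/s$, again gives $U(y)\le\ell$.

Thus, for each $j$, the function $U$ is finite and equal to its minimum over $E_j$ on all of $\supp\omega_j$. These conditions characterize the minimizer of the energy \cite[Chapter 5]{NS}. This proves (a), (b), and the inclusion $\supp\omega_{\vc,j}\subseteq K_{\vc,j}$.

Finally, $U$ is strictly convex on each component of $\Delta_j\setminus\supp\omega_j$, and continuous on its closure by monotone convergence. So it takes the value $\ell$ at most twice on this closure. Between two such points $U<\ell$, and by \eqref{lower} there is no point of $E_j$ between them. This proves (c).
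\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Let $(J_1,\ldots,J_d)$ be a right limit along $\mathcal N_\vc$. By Proposition~\ref{prop:eq}(b), $\sigma(J_j)\subseteq K_{\vc,j}$. If $c_j=0$, then $K_{\vc,j}$ is finite and $J_j\in\mathcal R(K_{\vc,j})$. If $c_j>0$, then $Z_j\supseteq\supp\omega_{\vc,j}$, and Theorem~\ref{thm:refl} with Proposition~\ref{prop:eq}(c) gives the same conclusion. Since $\X$ is compact, $\dist(\bJ_\n,\cT_\vc)\to0$. The asymptotic formulas follow from Theorem~\ref{thm:red} and the uniform continuity of $A_i\circ S^\m$ and $B_i\circ S^\m$.
\end{proof}

The next lemma shows that a contact point enters the support as soon as the $j$-th mass is increased.

\begin{lemma}\label{lem:grow}
If $\epsilon>0$ and $\vc\,':=(\vc+\epsilon\ve_j)/(1+\epsilon)$, then $K_{\vc,j}\subseteq\supp\omega_{\vc\,',j}$.
\end{lemma}

\begin{proof}
Put $U:=U_{\vc,j}$, $\widetilde U:=(1+\epsilon)U_{\vc\,',j}$, and
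\[
\eta_l(t):=\big((1+\epsilon)\omega_{\vc\,',l}-\omega_{\vc,l}\big)\big((t,\infty)\big),\qquad \eta:=\sum_l\eta_l .
\]
Apply Proposition~\ref{prop:eq}(a) to the indices $\n$ and $\n+\lfloor\epsilon|\n|\rfloor\ve_j$. Interlacing gives $\eta\ge0$. The function $\eta_j$ equals $\eta$ on $\Delta_j$, equals $\epsilon$ to the left of $\Delta_j$, and vanishes to the right of it. So $\eta_j\ge0$ as well.

Let $y:=\max\supp\omega_{\vc\,',j}$. Since $\eta_j(y)\ge0$, the measure $\omega_{\vc,j}$ has no mass to the right of $y$. For $x\in\Delta_j$ with $x>y$, both $\eta$ and $\eta_j$ vanish near $x$, and integration by parts gives
\[
\frac{\dd}{\dd x}\big(U-\widetilde U\big)(x)=\int_\R\frac{\eta(t)+\eta_j(t)}{(x-t)^2}\dd t>0 .
\]
If such an $x$ belonged to $K_{\vc,j}$, we would have $\widetilde U(x)-\widetilde U(y)<U(x)-U(y)\le0$. This is impossible because $y$ minimizes $\widetilde U$ on $E_j$. The left side is symmetric, and Proposition~\ref{prop:eq}(c) finishes the proof.
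\end{proof}

\noindent\textbf{Remark.} Let the sets $E_j$ be finite unions of non-degenerate intervals, and let $\vc$ be non-marginal. The set $\supp\omega_{\vc,j}$ has no isolated points, so by Proposition~\ref{prop:eq}(c) it is again such a union. Any further point of $K_{\vc,j}$ is an endpoint of a gap of $E_j$. By Lemma~\ref{lem:grow}, each endpoint plays this role for at most one direction on each segment issuing from $\ve_j$. The set of these directions is Borel, since $\omega_{\vc,j}$ is weak$^*$ continuous in $\vc$ by Proposition~\ref{prop:eq}(a). By Fubini's theorem, all the contact sets are homogeneous for almost every $\vc$.

\section{Proof of Theorem~\ref{thm:ap}}\label{sec:ap}

\subsection{The scalar model}

Let $K\subseteq I$ be homogeneous. Let $\mathfrak z:\mathbb D\to\overline\C\setminus K$ be the universal covering map with a pole of positive residue at $0$. Let $\Gamma^*$ be the character group of the covering group, written additively. It is a product of circles, one for each gap of $K$. Let $\mathfrak b$ be the Blaschke product with $|\mathfrak b|=e^{-g_K\circ\mathfrak z}$ and $\mathfrak b'(0)>0$, and let $\varkappa$ be its character.

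For $\gamma\in\Gamma^*$, let $L^2(\gamma)\subseteq L^2(\partial\mathbb D)$ and $H^2(\gamma)\subseteq H^2(\mathbb D)$ consist of the functions that are automorphic with character $\gamma$. Let $k^\gamma$ be the reproducing kernel of $H^2(\gamma)$ at $0$, normalized to have norm one. We use the following results of Sodin and Yuditskii \cite{SY}, see also \cite{PY}, with the order of the basis reversed.
\begin{itemize}
\item The functions $e_l^\gamma:=\mathfrak b^{-l}k^{\gamma+l\varkappa}$, $l\in\Z$, form an orthonormal basis of $L^2(\gamma)$. Those with $l\le0$ form a basis of $H^2(\gamma)$.
\item In this basis, multiplication by $\mathfrak z$ is a Jacobi matrix $J(\gamma)$. The map $\gamma\mapsto J(\gamma)$ is a homeomorphism of $\Gamma^*$ onto $\mathcal R(K)$.
\item The function $k^\gamma$ depends continuously on $\gamma$, locally uniformly in $\mathbb D$, and has no zeros over $\overline\C\setminus\conv K$.
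\end{itemize}

For $J=J(\gamma)$ and $z=\mathfrak z(\zeta)\notin I$, put $u(J;z):=\log|k^\gamma(\zeta)/k^\gamma(0)|$. For real $h\in C(I)$, let $D_h$ be the outer function with $|D_h|^2=e^{h\circ\mathfrak z}$ on $\partial\mathbb D$ and $D_h(0)>0$. Its character $\ch h$ is additive and continuous in $h$. Let $Hh$ be the solution of the Dirichlet problem in $\overline\C\setminus K$ with data $h$, minus its value at infinity.

Since $D_h^{\pm1}$ are bounded, multiplication by $D_h$ maps $\mathfrak b^{-l}H^2(\gamma+l\varkappa)$ onto $\mathfrak b^{-l}H^2(\gamma+\ch h+l\varkappa)$. It commutes with $\mathfrak z$ and turns the inner product with the weight $e^{h\circ\mathfrak z}$ into the standard one. Hence $\tilde e_l=e_l^{\gamma+\ch h}/D_h$, and
\begin{equation}\label{trans}
T_hJ(\gamma)=J(\gamma+\ch h),\qquad \sL J(\gamma)=J(\gamma+\varkappa).
\end{equation}
The sequence $(e_l^\gamma(\zeta))_{l\le0}$ is square summable and solves the recurrence of $J$ at $z$. Therefore
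\[
e_l^\gamma(\zeta)/e_0^\gamma(\zeta)=\alpha\langle(z-J_-)^{-1}e_{-1},e_l\rangle,\qquad l<0.
\]
It follows that $F(J,h)$ and $G(J)$ are constant multiples of $\tilde e_0/e_0^\gamma$ and $e_1^\gamma/e_0^\gamma$. Using their normalizations at infinity, we get
\begin{equation}\label{cobound}
\begin{aligned}
\log|F(J,h)|&=-\tfrac12Hh+u(T_hJ)-u(J),\\
\log|G(J)|&=\mathfrak g+u(\sL J)-u(J),
\end{aligned}
\end{equation}
where $\mathfrak g:=g_K+\log\operatorname{cap}K$. If $K=\{x\}$, then \eqref{trans} and \eqref{cobound} hold with $\Gamma^*=\{0\}$, $u=0$, $H=0$, and $\mathfrak g=\log|z-x|$.

\subsection{Linearization}

We give the objects associated with $K_j$ the index $j$, and identify a real function $h\in C(\Delta)$ with its restrictions $(h_j)$. Put $\ch h:=(\ch h_j)_j$, and let $\gamma(\bJ)\in\prod\Gamma_j^*\cong(\R/\Z)^g$ be the vector of characters of $\bJ\in\cT$. By \eqref{S} and \eqref{trans}, $\cT$ is invariant under $S_i^{\pm1}$. Define a compact operator $\mathcal H$ on $C(\Delta)$ and a continuous map $\mathbf u:\cT\to C(\Delta)$ by
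\[
(\mathcal Hh)_j:=\frac12\sum_{l\ne j}H_lh_l,\qquad \mathbf u(\bJ)_j:=\sum_{l\ne j}u_l(J_l)\qquad\text{on }\Delta_j .
\]

\begin{lemma}
The operator $1+\mathcal H$ is invertible.
\end{lemma}

\begin{proof}
By compactness it suffices to prove injectivity. Let $h=-\mathcal Hh$, and put $v_l:=-\frac12H_lh_l$ and $v:=\sum v_l$, so that $h_j=v-v_j$. We discard the indices for which $K_l$ is a point, since $v_l=0$ for them. For each remaining $j$ there is a constant $C_j$ with $v=C_j-v_j$ on $K_j$.

Let $M$ be the largest value taken on $\overline\C$ by the functions $v$ and $C_j-v_j$. By the maximum principle, there are $j$ and $x\in K_j$ with $v(x)=C_j-v_j(x)=M$. The sum of these two functions is $C_j+\sum_{l\ne j}v_l$. It is harmonic off $\bigcup_{l\ne j}K_l$ and attains its maximum at $x$, so it is constant. Then each $v_l$ with $l\ne j$ is harmonic in $\overline\C$ and vanishes. Hence $h_j=0$ and $v_j=0$, and so $h=0$.
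\end{proof}

Put $\mathbf v:=(1+\mathcal H)^{-1}\mathbf u$ and define the continuous map
\[
\Psi(\bJ):=\gamma(\bJ)-\ch\mathbf v(\bJ).
\]

\emph{The maps $S_i$ become translations.} Let $\bJ'=S_i\bJ$, with $h$ as in \eqref{S}. By \eqref{cocycle} and \eqref{cobound},
\[
(1+\mathcal H)h=\mathbf g_i+\mathbf u(\bJ')-\mathbf u(\bJ),
\]
where $\mathbf g_i$ equals $\mathfrak g_i$ on $\Delta\setminus\Delta_i$ and $0$ on $\Delta_i$. By \eqref{trans}, $\gamma(\bJ')=\gamma(\bJ)+\varkappa_i+\ch h$. Hence
\[
\Psi(\bJ')-\Psi(\bJ)=\varkappa_i+\ch\big((1+\mathcal H)^{-1}\mathbf g_i\big)=:\theta_i,
\]
which does not depend on $\bJ$.

\emph{Injectivity.} Let $\Psi(\bJ')=\Psi(\bJ)$, and put $h:=\mathbf v(\bJ')-\mathbf v(\bJ)$. Then $J_j'=T_{h_j}J_j$ by \eqref{trans}, and $h=-\mathcal Hh+\mathbf u(\bJ')-\mathbf u(\bJ)$. By \eqref{cobound}, this is the equation of Lemma~\ref{lem:rigid}. Therefore $h=0$ and $\bJ'=\bJ$.

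\emph{Surjectivity.} Given $\theta\in\prod\Gamma_j^*$, the map $h\mapsto\mathbf v\big(\gamma^{-1}(\theta+\ch h)\big)$ sends $C(\Delta)$ continuously into the compact set $\mathbf v(\cT)$. By Schauder's theorem it has a fixed point $h$. Then $\Psi\big(\gamma^{-1}(\theta+\ch h)\big)=\theta$.

Since $\cT$ is compact, $\Psi$ is a homeomorphism. The arrays $A_i(S^\m\bJ)$ and $B_i(S^\m\bJ)$ are the values of continuous functions along an orbit of translations of a torus, so they are almost periodic. \qed

\section{Proof of Theorem~\ref{thm:iff}}\label{sec:iff}

If all the sets $K_{\vc,j}$ are connected, then $\cT_\vc$ is a single point, and Theorem~\ref{thm:torus} gives the ray limits.

Conversely, assume (R), and let $a_{\n,i}\to a_i$ and $b_{\n,i}\to b_i$. Here and below, limits are taken as $|\n|\to\infty$ and $\n/|\n|\to\vc$. Suppose that some $K_{\vc,j}$ is disconnected. By Proposition~\ref{prop:eq}(c), it has points on both sides of some $x\in\Delta_j\setminus E_j$. We shall show that, for all $\vc\,'$ near $\vc$, the measure $\omega_{\vc\,',j}$ is carried by one side of $x$. This contradicts Lemma~\ref{lem:grow}.

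\subsection{Ratio asymptotics}

The first step is standard, cf.\ \cite{VA2}. Put $\chi_\n:=P_{\n+\ve_i}/P_\n+b_{\n,i}=z-\cC\phi$. By \eqref{rec},
\[
\chi_\n=z-\sum_{k:\,n_k>0}\frac{a_{\n,k}}{\chi_{\n-\ve_k}-b_{\n-\ve_k,k}} .
\]
The functions $\chi_\n-z$ are locally uniformly bounded off $\Delta$, and $\Im\chi_\n\ge\Im z$ in $\C^+$. For large $\Im z$ this recursion is a contraction, so $\chi_\n(z)$ converges. By Vitali's theorem, $\chi_\n\to\chi$ in $\C\setminus\Delta$, where
\begin{equation}\label{alg}
z=\chi+\sum_k\frac{a_k}{\chi-b_k},\qquad a_k\ge0 .
\end{equation}
The measures $\phi\,\dd\tau$ then converge weak$^*$. Their limit has no atoms, since by \eqref{alg} the function $\chi$ cannot tend to infinity at a finite point.

Let $t$ be a zero of $P_{\n,j}$, and let $w$ be the corresponding unit eigenvector of the compression of $J=J(\nu_{\n,j},n_j)$ to $-n_j\le k\le-1$. Since $\phi\ge1$,
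\[
\phi(t)\tau(\{t\})\ge\alpha^2w_{-1}^2=\|(J-t)w\|^2\ge\dist(t,E_j)^2 .
\]
As the limit measure has no atoms, $P_\n$ eventually has no zeros in a fixed neighborhood of $x$. Therefore $\chi_\n\to\chi$ near every point $y$ of $\Omega:=(\R\setminus\Delta)\cup\{x\}$. By Hurwitz's theorem, $\chi(y)\ne b_i$ for all $i$.

The function $\chi$ is increasing on $\Omega$. Indeed, $\chi'>0$ there, so differentiating \eqref{alg} gives $\sum_ka_k(\chi(y)-b_k)^{-2}<1$ for $y\in\Omega$. For $y,y'\in\Omega$,
\[
y'-y=\big(\chi(y')-\chi(y)\big)\Big(1-\sum_k\frac{a_k}{(\chi(y)-b_k)(\chi(y')-b_k)}\Big),
\]
and the last factor is positive by the Cauchy--Schwarz inequality.

\subsection{Counting the zeros}

The ratio $P_{\n+\ve_i}/P_\n$ is positive just to the left of $\Delta_j$ if $i<j$, and negative just to the right of $\Delta_j$ if $i>j$. By monotonicity, $\chi(x)>b_i$ for $i<j$ and $\chi(x)<b_i$ for $i>j$.

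By interlacing, passing from $P_\n$ to $P_{\n+\ve_i}$ adds one zero in $(x,\infty)$ if the ratio is negative at $x$, and none if it is positive. Let $M_\n$ be the number of zeros of $P_{\n,j}$ in $(x,\infty)$. Then $P_\n$ has $M_\n+\sum_{l>j}n_l$ zeros there. Hence there is a constant $\varepsilon\in\{0,1\}$, determined by the sign of $\chi(x)-b_j$, such that
\[
M_{\n+\ve_i}-M_\n=\varepsilon\,\delta_{ij}
\]
whenever $|\n|$ is large and $\n/|\n|$ is close to $\vc$.

Sum these increments along a monotone lattice path with a limiting direction $\vc\,'$ close to $\vc$. Proposition~\ref{prop:eq}(a) gives $\omega_{\vc\,',j}((x,\infty))=\varepsilon c_j'$. So $\omega_{\vc\,',j}$ is carried by one side of $x$, which is the required contradiction. \qed

\end{document}
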